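\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\Eb}{{\bf E}\,}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Rigidity of Brownian images of self-similar sets}
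\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the planar Brownian images of two self-similar Cantor sets with the open set condition have mutually singular laws, unless the sets are locally isometric and have the same Hausdorff measure. For strongly separated sets, one of which is homogeneous, we determine exactly when the laws are singular, answering a question of Hochman.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W_t)_{t\ge0}$ be a standard Brownian motion in $\R^2$ started at the origin, and let $K\subset[0,1]$ be compact. The {\bf Brownian image} of $K$ is the random compact set $W(K)=\{W_t: t\in K\}$. It records neither the times nor the order in which its points are visited. The {\bf distinguishing problem} for two sets $K_1,K_2$ is the following. We are shown one sample of $W(K_i)$. Can we name $i$ with probability one?

More precisely, write $\cL(K)$ for the law of $W(K)$ on the space of non-empty compact subsets of $\R^2$. We ask whether $\cL(K_1)$ and $\cL(K_2)$ are mutually singular. Since $\dim W(K)=2\dim K$ almost surely \cite{McKean}, the problem concerns sets of equal Hausdorff dimension.

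In this paper, a {\bf self-similar set} is the attractor $K=\bigcup_j S_j(K)$ of contracting similarities $S_1,\dots,S_N$ of $\R$ mapping $[0,1]$ into itself, subject to two standing assumptions. First, the {\bf open set condition} holds: there is a non-empty bounded open set $U$ whose images $S_j(U)$ are disjoint subsets of $U$. Second, the contraction ratios $r_j$ satisfy $\sum_j r_j^s=1$ for some $s\in(0,1)$, which is then the dimension of $K$. We call $K$ {\bf homogeneous} if the $r_j$ are all equal, and {\bf strongly separated} if the sets $S_j(K)$ are disjoint.

In 2022, Hochman asked whether the planar Brownian images of a homogeneous and of an inhomogeneous self-similar set can be distinguished, and he posed the problem more generally in 2026 (see \cite{Troscheit}). Troscheit \cite{Troscheit} gave a positive answer when the numbers $\log r_j$ generate a discrete group for one set and a dense group for the other. He also studied the attractors $K_{s,p}$ of the two maps
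\[
x\mapsto p^{1/s}x,\qquad x\mapsto 1-(1-p)^{1/s}(1-x),\qquad p\in(0,1/2].
\]
For fixed $s$, he distinguishes each parameter $p$ from all but finitely many others, and from all others if $s$ is small. His invariant counts pairs of nearby points in the image, and he shows that it can coincide for non-isometric sets.

We obtain a result for arbitrary pairs of self-similar sets. A similarity $f$ of $\R$ is a {\bf local similarity} from $K$ to $K'$ if $f(K\cap J)=K'\cap f(J)$ for some open interval $J$ meeting $K$. If there is one of ratio $1$, we say that $K$ and $K'$ are {\bf locally isometric}. We write $\cH^s$ for the Hausdorff measure.

\begin{theorem}\label{Thm:main}
Let $K_1,K_2$ be self-similar sets. If $\cL(K_1)$ and $\cL(K_2)$ are not mutually singular, then $K_1$ and $K_2$ have the same dimension $s$, they satisfy $\cH^s(K_1)=\cH^s(K_2)$, and they are locally isometric.
\end{theorem}

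This settles the case of the family above.

\begin{corollary}\label{Cor:two}
For every $s\in(0,1)$, the laws $\cL(K_{s,p})$, $p\in(0,1/2]$, are pairwise mutually singular.
\end{corollary}

One cannot replace ``locally isometric'' by ``isometric'' in Theorem \ref{Thm:main}. Say that $K_1$ and $K_2$ are {\bf scissors congruent} if there are finite partitions $K_1=\bigsqcup_l C_l$ and $K_2=\bigsqcup_l f_l(C_l)$, where the $C_l$ are compact and the $f_l$ are isometries. We will see that such sets have equivalent laws, provided they do not contain the time $0$. For example, let $C$ be the set of sums $\sum_{n\ge3}d_n10^{-n}$ with $d_n\in\{0,1,3,4\}$, and put
\[
K_1=C+\{0.50,\,0.51,\,0.53,\,0.54\},\qquad K_2=C+\{0.50,\,0.51,\,0.60,\,0.61\}.
\]
Both sets are strongly separated and homogeneous of ratio $1/10$. Up to similarity, their digit sets are $\{0,1,3,4\}$ and $\{0,3,100,103\}$. They are scissors congruent, but they are not even similar.

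For most strongly separated sets, this is the only way in which singularity can fail. Let $G\subset\R_{>0}$ be the multiplicative group generated by the $r_j$. It is free abelian of finite rank, so $\Q[G]$ is a ring of Laurent polynomials. The {\bf Moran polynomial} of $K$ is
\[
M:=1-\sum_j[r_j]\in\Q[G].
\]
It has degree one, and is therefore irreducible, whenever the distinct values among the $r_j$ are multiplicatively independent. This includes every homogeneous set.

\begin{theorem}\label{Thm:dichotomy}
Let $K_1,K_2\subset(0,1]$ be strongly separated self-similar sets. Assume that the Moran polynomial of $K_1$ is irreducible, for instance that $K_1$ is homogeneous. Then $\cL(K_1)$ and $\cL(K_2)$ are equivalent if $K_1$ and $K_2$ are scissors congruent, and they are mutually singular otherwise.
\end{theorem}

Note that $K_2$ may be homogeneous or not, with any contraction ratios. Under strong separation, Theorem \ref{Thm:dichotomy} is thus a complete answer to Hochman's original question. The three results also hold in $\R^d$ for every $d\ge2$, because singularity can be tested after projecting to a plane and our proof of equivalence does not use the dimension. A statement for time measures with no self-similarity is given at the end of the paper, see Theorem \ref{Thm:Frostman}.

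\subsection{On the proof}

We look for statistics of the image whose asymptotic behavior is almost surely deterministic, since these depend only on the measure class of the law. Let $\mu$ be the natural measure on $K$. By a theorem of Troscheit, the set $W(K)$ determines the measure $W_*\mu$. We consider the $k$-point correlations of $W_*\mu$ at small scale, for all $k$. They concentrate around their means, with a power saving that does not depend on $k$. For $k=2$, this concentration and the renewal equation used below are in \cite{Troscheit}.

The main difficulty is that the mean $k$-point correlation is a sum over the $k!$ orders in which the points may have been visited. We isolate one order by continuing this sum analytically from the Euclidean plane to the Minkowski plane, a device familiar from quantum field theory \cite{OS}. For a suitable timelike chain of $k$ points, the Minkowski distances between consecutive points can be prescribed while all the other distances tend to infinity. Only one order and its reverse survive. We recover in this way the correlations of $\mu$ itself. These are the moments of the distribution of small windows of $\mu$, an object studied in \cite{MortersPreiss, Hochman}.

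The leading order of this distribution yields a local similarity from $K_1$ to $K_2$. To control its ratio we use the power saving. It shows that the Mellin transforms of the two distributions have the same poles in a strip, namely at the complex dimensions of \cite{LvF}. Almost periodicity then allows us to twist these transforms by characters, which gives both theorems.

We do not obtain a necessary and sufficient condition for every pair. What remains open is the case of locally isometric sets of equal Hausdorff measure that fall outside the hypotheses of Theorem \ref{Thm:dichotomy}. For such sets, we do not know whether non-singularity forces scissors congruence.

\section{Singularity of image laws and small-scale correlations}

\subsection{Preliminaries on self-similar sets}\label{Sec:prelim}

Let $K$ be a self-similar set of dimension $s$. Put $p_j:=r_j^s$ and $r_{\min}:=\min_j r_j$. For a word $w=j_1\dots j_n$, write $S_w:=S_{j_1}\circ\dots\circ S_{j_n}$, let $r_w$ be its ratio, and put $p_w:=r_w^s$. The sets $S_w(K)$ are the {\bf cylinders} of $K$. We write $B(x,a):=(x-a,x+a)$.

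By \cite{Hutchinson}, we have $0<\cH^s(K)<\infty$. The {\bf natural measure} $\mu:=\cH^s|_K/\cH^s(K)$ has support $K$, satisfies $\mu=\sum_jp_j(S_j)_*\mu$, and for some $C_0>0$,
\begin{equation}\label{Eq:Frostman}
\mu(B(x,a))\le C_0a^s\qquad\text{for all $x\in\R$ and $a>0$}.
\end{equation}
By \cite{Schief}, we may choose the open set $U$ so that it meets $K$. Since $K\subset\overline U$, we have $S_v(K)\cap S_w(U)=\emptyset$ for distinct words $v,w$ of the same length. Hence
\begin{equation}\label{Eq:local}
\mu=p_w(S_w)_*\mu\ \text{ on }S_w(U),\qquad K\cap S_w(U)=S_w(K\cap U).
\end{equation}
The next estimate goes back to Lalley \cite{Lalley}.

\begin{lemma}\label{Lem:boundary}
There exist $C,\eta>0$ such that $\mu\{y:\dist(y,\R\setminus U)\le a\}\le Ca^\eta$ for all $a>0$.
\end{lemma}

\begin{proof}
Choose a word $v$ of length $l\ge1$ with $S_v(K)\subset U$, and let $d>0$ be the distance from $S_v(K)$ to $\R\setminus U$. The measure $\mu$ is the law of the point coded by independent letters of law $(p_j)$. If the code begins with $wv$, the point is at distance at least $r_wd$ from the complement of $S_w(U)\subset U$. So if it is at distance less than $r_{\min}^{nl}d$ from $\R\setminus U$, none of the first $n$ blocks of length $l$ in the code equals $v$. This has probability $(1-p_v)^n$.
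\end{proof}

Let $A(K,K')\subset\R_{>0}$ be the set of ratios of local similarities from $K$ to $K'$, and put $A(K):=A(K,K)$.

\begin{lemma}\label{Lem:ratios}
Let $K,K'$ be self-similar sets. Then $A(K)$ is a countable multiplicative group containing the $r_j$. If $\lambda\in A(K,K')$, then $A(K')=A(K)$ and $A(K,K')=\lambda A(K)$.
\end{lemma}

\begin{proof}
The set $K$ is perfect and has empty interior. Every open interval meeting $K$ therefore contains the closure of a gap of $K$, that is, of a bounded component of $\R\setminus K$. A local similarity sends such a gap to a gap, so its ratio is a quotient of gap lengths. This gives countability. By \eqref{Eq:local}, we have $r_j\in A(K)$. Clearly $A(K',K)=A(K,K')^{-1}$, and it remains to see that ratios can be multiplied.

Let $f$ be a local similarity from $K$ to $K'$ on $J$, and $g$ one from $K'$ to $K''$ on $J'$. Let $S'_j$ and $U'$ be the maps and the open set of $K'$. Choose words $v,w$ with $S'_v(U')\subset f(J)$ and $S'_w(U')\subset J'$, and an open interval $I\subset U'$ meeting $K'$. By \eqref{Eq:local}, the isometry $h:=S'_{wv}\circ(S'_{vw})^{-1}$ maps $K'\cap S'_{vw}(I)$ onto $K'\cap S'_{wv}(I)$. Hence $g\circ h\circ f$ is a local similarity from $K$ to $K''$ on $f^{-1}(S'_{vw}(I))$, and its ratio is the product of those of $f$ and $g$.
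\end{proof}

We pass from sets to measures by means of the following result. For a non-empty compact set $F\subset\R^2$ and $r>0$, let $\nu_{F,r}$ be the probability measure with density proportional to $\max\{0,1-\dist(x,F)/r\}$.

\begin{theorem}[Theorem 1.7 in \cite{Troscheit}]\label{Thm:Troscheit}
Let $K$ be a self-similar set with natural measure $\mu$. Almost surely, $\nu_{W(K),e^{-n}}$ converges weakly to $W_*\mu$ as $n\to\infty$.
\end{theorem}

Thus $W_*\mu$ is almost surely a Borel function of $W(K)$, and this function does not depend on $K$. In particular, if $\cL(K_1)$ and $\cL(K_2)$ are not mutually singular, then neither are the laws of $W_*\mu_1$ and $W_*\mu_2$.

\subsection{Correlations and technical lemmas}\label{Sec:corr}

In this section, $\mu$ is any probability measure on $[0,1]$ satisfying \eqref{Eq:Frostman} for some $s\in(0,1)$. We fix an integer $k\ge2$. The letter $C$ denotes constants that do not depend on the scale $\delta\in(0,1]$.

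The {\bf reversal} of $g=(g_1,\dots,g_{k-1})$ is $(g_{k-1},\dots,g_1)$. Consider the image of $\delta^{-s(k-1)}\mu^{\otimes k}$, restricted to $\{t_1<\dots<t_k\}$, under the map $g_j=(t_{j+1}-t_j)/\delta$. The {\bf gap measure} $\Lambda_\delta$ on $(0,\infty)^{k-1}$ is the average of this image and of its reversal. Put $\omega(a):=\min\{1,1/a\}$, and let $\cB$ be the Banach space of reversal invariant complex Radon measures on $(0,\infty)^{k-1}$ such that
\[
\|\Lambda\|:=\int\prod_j\omega(g_j)\,d|\Lambda|(g)<\infty .
\]
Summing \eqref{Eq:Frostman} over dyadic annuli gives, for $0\le\beta<1-s$ and uniformly in $t$,
\begin{equation}\label{Eq:dyadic}
\int\omega\Big(\frac{|t-t'|}{\delta}\Big)\Big(\frac{|t-t'|}{\delta}\Big)^\beta d\mu(t')\le C\delta^s .
\end{equation}
Integrating out $t_k,\dots,t_2$ in turn, we obtain for every $l$,
\begin{equation}\label{Eq:gapbound}
\int g_l^\beta\prod_j\omega(g_j)\,d\Lambda_\delta(g)\le C .
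\end{equation}
In particular the $\Lambda_\delta$ are bounded in $\cB$.

A {\bf test function} is a bounded continuous function $\f$ on $(\R^2)^k$ which is invariant under simultaneous translation of the $k$ points and which, for some $R>0$, vanishes whenever two of them are at distance more than $R$. The associated {\bf correlation} of a probability measure $\nu$ on $\R^2$ is
\[
\cC_\delta(\nu):=\delta^{-s(k-1)}\int\f(x/\sqrt\delta)\,d\nu^{\otimes k}(x).
\]
For $\Lambda\in\cB$ and distinct points $x_1,\dots,x_k\in\R^2$, define
\[
\cT\Lambda(x):=\sum_{\sigma\in\mathfrak S_k}\int\prod_{j=1}^{k-1}\frac1{2\pi g_j}\exp\Big(-\frac{|x_{\sigma(j+1)}-x_{\sigma(j)}|^2}{2g_j}\Big)\,d\Lambda(g),
\]
and let $\langle\Lambda,\f\rangle$ be the integral of $\f\cdot\cT\Lambda$ over $x_2,\dots,x_k$ with $x_1=0$. We have
\begin{equation}\label{Eq:smallball}
\Pb(|W_g|\le R)=1-e^{-R^2/2g}\le C\omega(g),
\end{equation}
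whence $|\langle\Lambda,\f\rangle|\le C\|\Lambda\|$. Since $\mu$ has no atoms, splitting $\mu^{\otimes k}$ according to the order of the times gives
\begin{equation}\label{Eq:mean}
\Eb\cC_\delta(W_*\mu)=\langle\Lambda_\delta,\f\rangle .
\end{equation}

Our first lemma shows that the correlations concentrate. It will matter that the exponent does not depend on $k$.

\begin{lemma}\label{Lem:conc}
Let $\e:=\min\{s,1-s\}/4$. For every test function $\f$, we have
\[
\Eb\big|\cC_\delta(W_*\mu)-\langle\Lambda_\delta,\f\rangle\big|\le C\delta^\e .
\]
\end{lemma}

\begin{proof}
Partition $\R$ into consecutive intervals of length $\sqrt\delta$. View $\cC_\delta(W_*\mu)$ as an integral over $k$-tuples of times and write it as $X'+\sum_IX_I$. Here $X_I$ is the contribution of the tuples lying in the interval $I$, and $X'$ is that of the remaining tuples.

Let $\beta:=(1-s)/2$. If the partition is translated uniformly at random, a tuple with gaps $\delta g_j$ contributes to $X'$ with probability at most
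\[
\min\Big\{1,\sqrt\delta\sum_jg_j\Big\}\le\delta^{\beta/2}\sum_jg_j^\beta .
\]
By \eqref{Eq:smallball} and \eqref{Eq:gapbound}, we can therefore fix a partition for which $\Eb|X'|\le C\delta^{\beta/2}$.

Each $X_I$ depends only on the increments of $W$ in $I$, so the $X_I$ are independent. Set $Y(t):=\delta^{-s}\mu\{t':|W_{t'}-W_t|\le R\sqrt\delta\}$. We claim that $\Eb Y(t)^n\le C$ for each fixed $n$, uniformly in $t$. Indeed, expand $Y(t)^n$ as an integral over $n$ times and sort these together with $t$. The increments of $W$ between consecutive times are independent, and all must have length at most $2R\sqrt\delta$. We apply \eqref{Eq:smallball}, then integrate out the $n$ times by \eqref{Eq:dyadic}, starting from the outermost ones. The claim follows.

Since $|X_I|\le\|\f\|_\infty\int_IY(t)^{k-1}d\mu(t)$, Minkowski's inequality gives $\Eb|X_I|^2\le C\mu(I)^2$. The variance of $\sum_IX_I$ is thus at most $C\sum_I\mu(I)^2\le C\delta^{s/2}$. Together with \eqref{Eq:mean} and the bound on $X'$, this proves the lemma.
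\end{proof}

Our second lemma recovers the order of the times.

\begin{lemma}\label{Lem:Wick}
Let $\Lambda\in\cB$. If $\langle\Lambda,\f\rangle=0$ for every test function $\f$, then $\Lambda=0$.
\end{lemma}

\begin{proof}
For $d\in\C^{k-1}$ with $\re d_j>0$ for all $j$, set
\[
F(d):=\int\prod_j\frac{e^{-d_j/2g_j}}{2\pi g_j}\,d\Lambda(g).
\]
For each $c>0$, the function $g^{-1}e^{-c/g}$ is bounded by a multiple of $\omega(g)$. Hence $F$ is holomorphic. By dominated convergence, $F(d)\to0$ when the $d_j$ are real and bounded away from $0$ and at least one of them tends to infinity.

For $u,v\in\C^k$, put $d_{ij}:=(u_i-u_j)(v_i-v_j)$. On the open set $\Omega\subset\C^{2k}$ where $\re d_{ij}>0$ for all $i\ne j$, consider the holomorphic function
\[
\Phi(u,v):=\sum_{\sigma\in\mathfrak S_k}F\big(d_{\sigma(1)\sigma(2)},\dots,d_{\sigma(k-1)\sigma(k)}\big).
\]
Identify $\R^2$ with $\C$. If $x\in\C^k$ has distinct coordinates, then $(x,\bar x)\in\Omega$ and $\Phi(x,\bar x)=\cT\Lambda(x)$. By hypothesis and continuity, this value is $0$. The subspace $\{v=\bar u\}$ is a real form of $\C^{2k}$, so $\Phi$ vanishes on every component of $\Omega$ that meets it.

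Let $\Omega_0$ be the set of real $(u,v)$ with $u_1<\dots<u_k$ and $v_1<\dots<v_k$. It is convex, it lies in $\Omega$, and it contains points with $v=u=\bar u$. Therefore $\Phi=0$ on $\Omega_0$.

Given $d\in(0,\infty)^{k-1}$ and $L>1$, choose $(u,v)\in\Omega_0$ with
\[
u_{j+1}-u_j=L^j,\qquad v_{j+1}-v_j=L^{-j}d_j .
\]
Then $d_{j,j+1}=d_j$, whereas $d_{ij}\ge L^{j-1}L^{-i}d_i\ge Ld_i$ for $j\ge i+2$. Every permutation other than the two monotone ones has $|\sigma(j+1)-\sigma(j)|\ge2$ for some $j$, so its term in $\Phi$ tends to $0$ as $L\to\infty$. The two monotone permutations contribute $F(d)$ each, because $\Lambda$ is reversal invariant. Hence $F=0$ on $(0,\infty)^{k-1}$. Finally, $F$ is the Laplace transform of $\prod_j(2\pi g_j)^{-1}\Lambda$ in the variables $1/(2g_j)$, so $\Lambda=0$.
\end{proof}

We close this section by relating gap measures to windows. Let $\cM$ be the space of measures on $(-1,1)$ with mass at most $C_0$. It is compact and metrizable in the vague topology. The {\bf window} of $\mu$ at the point $x$ and the scale $\delta$ is the element $m_{x,\delta}\in\cM$ given by
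\[
m_{x,\delta}(E):=\delta^{-s}\mu(x+\delta E),\qquad E\subset(-1,1).
\]
Let $P_\delta$ be the law of the random measure obtained by choosing $x$ according to $\mu$ and then reflecting $m_{x,\delta}$ about $0$ with probability $1/2$.

A {\bf monomial} of degree $n$ is a function $m\mapsto\prod_{l=1}^nm(f_l)$ on $\cM$, where $f_l\in C_c((-1,1))$. By the Stone--Weierstrass theorem, monomials span a dense subspace of $C(\cM)$. For $k=n+1\ge2$, we have
\begin{equation}\label{Eq:moments}
\int\prod_{l=1}^nm(f_l)\,dP_\delta(m)=\int\psi\,d\Lambda_\delta ,
\end{equation}
where $\psi$ is a continuous function on $[0,\infty)^n$, supported in $[0,1]^n$, which depends only on the $f_l$. To see this, write the left side as an integral against $\delta^{-sn}\mu^{\otimes k}$ and split it according to the order of the $k$ times. The random reflection makes $\psi$ reversal invariant.

\subsection{Mellin transforms and their poles}\label{Sec:Mellin}

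Now let $\mu$ be the natural measure of a self-similar set $K$. Fix $\eta\in(0,\e)$ for which Lemma \ref{Lem:boundary} holds, and put
\[
\HH:=\{z\in\C:\re z>-\eta\},\qquad D(z):=1-\sum_jp_jr_j^z .
\]
Note that $D$ has a simple zero at $0$. We set $\Lambda_\delta=0$ and $P_\delta=0$ for $\delta>1$. Measures on $\cM$ are equipped with the total variation norm.

\begin{lemma}\label{Lem:renewal}
Let $X_\delta$ denote either $P_\delta$ or $\Lambda_\delta$, and put $E_\delta:=X_\delta-\sum_jp_jX_{\delta/r_j}$. Then $\|E_\delta\|\le C\delta^\eta$ for all $\delta\in(0,1]$.
\end{lemma}

\begin{proof}
Since $X_\delta$ is bounded, we may assume $\delta\le r_{\min}$.

For $X=P$, we use $\mu=\sum_jp_j(S_j)_*\mu$. If $B(y,\delta/r_j)\subset U$, then \eqref{Eq:local} shows that $m_{S_jy,\delta}$ equals $m_{y,\delta/r_j}$ or its reflection. The other points $y$ have mass at most $C\delta^\eta$ by Lemma \ref{Lem:boundary}.

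For $X=\Lambda$, put $\mu^j:=p_j(S_j)_*\mu\le\mu$ and expand $\mu^{\otimes k}$ as the sum of the products $\mu^{j_1}\otimes\dots\otimes\mu^{j_k}$. The product with all indices equal to $j$ contributes exactly $p_j\Lambda_{\delta/r_j}$. Each other product has two consecutive factors $\mu^i,\mu^j$ with $i\ne j$. Integrating out the remaining times by \eqref{Eq:dyadic}, we bound its contribution by
\[
C\delta^{-s}\iint\omega(|t-t'|/\delta)\,d\mu^i(t)\,d\mu^j(t').
\]
As $S_j(K)$ does not meet $S_i(U)$, Lemma \ref{Lem:boundary} and \eqref{Eq:Frostman} give $\mu^i\otimes\mu^j\{|t-t'|\le a\}\le Ca^{s+\eta}$ for all $a>0$. Since $s+\eta<1$, a dyadic summation bounds the display by $C\delta^\eta$.
\end{proof}

For $\re z>0$, define the {\bf Mellin transform} $\wh X(z):=\int_0^1\delta^zX_\delta\,d\delta/\delta$, the integral being taken setwise. A change of variables gives
\[
D(z)\wh X(z)=\int_0^1\delta^zE_\delta\,\frac{d\delta}\delta .
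\]
By Lemma \ref{Lem:renewal} and dominated convergence, the right side is holomorphic in norm on $\HH$. So $\wh P$ and $\wh\Lambda$ extend meromorphically to $\HH$, with values in measures on $\cM$ and in $\cB$ respectively.

From now on, $K_1$ and $K_2$ are self-similar sets of the same dimension $s$. We choose $C_0$ and $\eta$ valid for both, and use the index $i$ for objects attached to $K_i$.

\begin{proposition}\label{Prop:poles}
If $\cL(K_1)$ and $\cL(K_2)$ are not mutually singular, then $\wh P^{(1)}-\wh P^{(2)}$ is holomorphic on $\HH$.
\end{proposition}

\begin{proof}
Fix $k$ and a test function $\f$. By Lemma \ref{Lem:conc} and the choice $\eta<\e$, the measure $\nu=W_*\mu_i$ almost surely satisfies
\[
\int_0^1\delta^{-\eta}\big|\cC_\delta(\nu)-\langle\Lambda^{(i)}_\delta,\f\rangle\big|\,\frac{d\delta}\delta<\infty .
\]
By Theorem \ref{Thm:Troscheit}, the laws of $W_*\mu_1$ and $W_*\mu_2$ are not mutually singular. Some $\nu$ therefore satisfies this condition for both values of $i$, and so
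\[
\int_0^1\delta^{-\eta}\big|\langle\Lambda^{(1)}_\delta-\Lambda^{(2)}_\delta,\f\rangle\big|\,\frac{d\delta}\delta<\infty .
\]
Thus $\langle\wh\Lambda^{(1)}(z)-\wh\Lambda^{(2)}(z),\f\rangle$ is holomorphic on $\HH$. At any point of $\HH$, a Laurent coefficient of negative order of $\wh\Lambda^{(1)}-\wh\Lambda^{(2)}$ is then an element of $\cB$ that annihilates all test functions. It vanishes by Lemma \ref{Lem:Wick}. Hence $\wh\Lambda^{(1)}-\wh\Lambda^{(2)}$ is holomorphic on $\HH$, for every $k$.

By \eqref{Eq:moments}, the Laurent coefficients of negative order of $\wh P^{(1)}-\wh P^{(2)}$ annihilate all monomials of positive degree. They also annihilate constants, since $P^{(1)}_\delta$ and $P^{(2)}_\delta$ have the same mass. These coefficients are complex measures on $\cM$, so they vanish.
\end{proof}

We now evaluate the Mellin transforms on windows that are exact copies of a window of $\mu_1$. Let $U$ be the open set of $K_1$, and let $r_{\min}$ refer to $K_1$. Choose $y_0\in K_1$ and $\ell_1\in(0,1]$ with $B(y_0,2\ell_1)\subset U$, and put $\ell_0:=r_{\min}\ell_1$. Let $\cE\subset\cM$ consist of the windows $m^{(1)}_{y,\ell}$ with $y\in K_1$ and $\ell\in[\ell_0,\ell_1]$, together with their reflections. As windows depend continuously on $(y,\ell)$, the set $\cE$ is compact. For $m\in\cE$, let $\ell(m)$ be the least scale in such a representation of $m$. This is a lower semicontinuous function. Define meromorphic functions on $\HH$ by
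\[
Z_i(z):=\int_\cE\ell(m)^{-z}\,\wh P^{(i)}(z)(dm).
\]

By a {\bf Dirichlet series} with frequencies in a countable set $B\subset\R_{>0}$, we mean a series $Q(z)=\sum_{\rho\in B}q(\rho)\rho^z$ that converges absolutely on $\HH$. The empty series is $0$.

\begin{lemma}\label{Lem:Z}
The following hold.
\begin{enumerate}
\item We have $Z_i=Q_i/D_i$, where $Q_i$ is a Dirichlet series with frequencies in $A(K_1,K_i)$.
\item The function $Z_1$ has a simple pole at $0$, that is, $Q_1(0)\neq0$.
\item If $Z_2$ is not identically zero, then $\cH^s(K_1)=\cH^s(K_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x\in K_i$ and $m^{(i)}_{x,\delta}\in\cE$. Up to reflection, $m^{(i)}_{x,\delta}=m^{(1)}_{y,\ell}$ for some $y\in K_1$, where $\ell=\ell(m^{(i)}_{x,\delta})$. Comparing supports, we find a similarity of ratio $\delta/\ell$ that maps $K_1\cap B(y,\ell)$ onto $K_i\cap B(x,\delta)$. So $\delta/\ell\in A(K_1,K_i)$. Moreover, the two windows are non-zero and are equal to the restriction of $\cH^s$ to their common support, divided by $\cH^s(K_i)$ and by $\cH^s(K_1)$ respectively. This proves (3).

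Let $c_i$ be the image of the measure $P^{(i)}_\delta(dm)\,d\delta/\delta$ on $(0,1]\times\cE$ under $(\delta,m)\mapsto\delta/\ell(m)$. It is carried by $A(K_1,K_i)$, and $Z_i(z)=\int\rho^z\,dc_i(\rho)$ for $\re z>0$. Consequently $D_i(z)Z_i(z)=\int\rho^z\,dq_i(\rho)$, where
\[
q_i:=c_i-\sum_jp^{(i)}_j\big(\rho\mapsto r^{(i)}_j\rho\big)_*c_i .
\]
By Lemma \ref{Lem:ratios}, $q_i$ is carried by the countable set $A(K_1,K_i)$. It is also the image of $E^{(i)}_\delta(dm)\,d\delta/\delta$ under the same map as before. Lemma \ref{Lem:renewal} then gives $\int\rho^\sigma d|q_i|<\infty$ for $\sigma>-\eta$, which proves (1).

For (2), let $\delta\le\ell_0$ and consider the minimal words $w$ such that $\delta/r_w>\ell_0$. They satisfy $\delta/r_w\le\ell_1$, and $\mu_1=\sum_wp_w(S_w)_*\mu_1$. If $y\in K_1\cap B(y_0,\ell_1)$, then by \eqref{Eq:local} the window $m^{(1)}_{S_wy,\delta}$ equals $m^{(1)}_{y,\delta/r_w}$ or its reflection, so it belongs to $\cE$. Hence $P^{(1)}_\delta(\cE)\ge c:=\mu_1(B(y_0,\ell_1))>0$. For real $z>0$ we deduce $Z_1(z)\ge c\,(\ell_0/\ell_1)^z/z$. Since $D_1$ has a simple zero at $0$, this proves (2).
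\end{proof}

Let $B\subset\R_{>0}$ be a countable multiplicative group and let $\chi$ be a unitary character of $B$. The {\bf twist} of a Dirichlet series $Q$ with frequencies in $B$ is $Q^\chi(z):=\sum_\rho\chi(\rho)q(\rho)\rho^z$. Twisting respects sums and products.

\begin{lemma}\label{Lem:twist}
Let $Q$ and $D$ be Dirichlet series with frequencies in $B$, with $D^\chi$ not identically zero. If $Q/D$ is holomorphic on $\HH$, then so is $Q^\chi/D^\chi$.
\end{lemma}

\begin{proof}
By Kronecker's theorem, there are reals $\tau_n$ such that $\rho^{i\tau_n}\to\chi(\rho)$ for every $\rho\in B$. Then $Q(z+i\tau_n)\to Q^\chi(z)$ and $D(z+i\tau_n)\to D^\chi(z)$, locally uniformly on $\HH$. The holomorphic functions $(Q/D)(z+i\tau_n)$ thus converge uniformly on every circle in $\HH$ that avoids the zeros of $D^\chi$. By the maximum principle they converge uniformly inside it, and the limit extends $Q^\chi/D^\chi$.
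\end{proof}

\subsection{Local isometries and singularity of image laws}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{Thm:main}]
The two sets have the same dimension by \cite{McKean}. By Proposition \ref{Prop:poles}, the function
\begin{equation}\label{Eq:Zdiff}
Z_1-Z_2=\frac{Q_1D_2-Q_2D_1}{D_1D_2}
\end{equation}
is holomorphic on $\HH$. By Lemma \ref{Lem:Z}, it follows that $Z_1$ and $Z_2$ have the same non-zero residue at $0$. The same lemma then shows that $\cH^s(K_1)=\cH^s(K_2)$ and that $A(K_1,K_2)$ is non-empty. By Lemma \ref{Lem:ratios}, we have $A(K_1,K_2)=\lambda A$ for some $\lambda$, where $A:=A(K_1)=A(K_2)$.

Suppose that $\lambda\notin A$. The group generated by $A$ and $\lambda$ has a unitary character $\chi$ which is trivial on $A$ and satisfies $\chi(\lambda)\ne1$. Twisting by $\chi$ fixes $D_1$, $D_2$ and $Q_1$, and multiplies $Q_2$ by $\chi(\lambda)$. By Lemma \ref{Lem:twist} and \eqref{Eq:Zdiff}, the function $Z_1-\chi(\lambda)Z_2$ is holomorphic at $0$. This contradicts the equality of the residues. Hence $1\in A(K_1,K_2)$.
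\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:two}]
Write $K=K_{s,p}$, with $S_1$ the left map and $S_2$ the right map. The gaps of $K$ are the intervals $I_w:=S_w(I)$, where $I$ is the gap between $S_1(K)$ and $S_2(K)$. The gap $I_w$ is strictly longer than every other gap of $S_w(K)$.

We claim that if two gaps $I_u,I_v$ are longer than all the gaps between them, then the part of $K$ between them is a cylinder. One of the two words must be a prefix of the other, since otherwise the gap of their longest common prefix would lie between them and be longer. By symmetry, assume $v=u2v'$. If $v'=v''2v'''$, then $I_{u2v''}$ lies between the two gaps and is longer than $I_v$. So $v'$ contains only the letter $1$, and the part of $K$ in question is $S_{v1}(K)$.

Suppose that $\cL(K_{s,p})$ and $\cL(K_{s,p'})$ are not mutually singular. Theorem \ref{Thm:main} provides a local isometry $f$ from $K$ to $K_{s,p'}$ on an interval $J$. Choose $w$ with $S_w(K)\subset J$. The cylinder $S_{w12}(K)$ is the part of $K$ between $I_{w1}$ and $I_w$, which are longer than all of its gaps. By the claim, its image under $f$ is a cylinder of $K_{s,p'}$. So $K_{s,p}$ and $K_{s,p'}$ are similar. The longest gap of $K_{s,p}$ cuts it into two parts of relative diameters $p^{1/s}$ and $(1-p)^{1/s}$, whence $p=p'$.
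\end{proof}

The next proposition is the first half of Theorem \ref{Thm:dichotomy}.

\begin{proposition}\label{Prop:equivalent}
If $K_1,K_2\subset(0,1]$ are scissors congruent self-similar sets, then $\cL(K_1)$ and $\cL(K_2)$ are equivalent.
\end{proposition}

\begin{proof}
Write $K_1=\bigsqcup_lC_l$ and $K_2=\bigsqcup_lf_l(C_l)$. By cutting $K_1$ at gaps into pieces of small diameter, we may assume that the $C_l$ have disjoint convex hulls, and that the same is true of the $f_l(C_l)$.

For a compact set $C$ of times, let $\mathfrak m_C$ be the integral over $x\in\R^2$ of the law of $x+W(C)$. By stationarity of the increments and time reversal, the measure $\mathfrak m_C$ depends only on the isometry class of $C$.

Let $a_l:=\min C_l$. The random sets $W(C_l)-W_{a_l}$ are independent, being functions of the increments of $W$ over the convex hulls of the $C_l$. These hulls are disjoint and avoid $0$. So, given those increments, the vector $(W_{a_l})_l$ has an everywhere positive density. The law of $(W(C_l))_l$ is therefore equivalent to $\bigotimes_l\mathfrak m_{C_l}$. The same holds for the law of $(W(f_l(C_l)))_l$, and we conclude by taking unions.
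\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:dichotomy}]
Assume that the laws are not mutually singular. In view of Proposition \ref{Prop:equivalent}, it suffices to show that $K_1$ and $K_2$ are scissors congruent. Let $r_j$, $G$ and $M$ refer to $K_1$. By Theorem \ref{Thm:main}, the two sets have the same Hausdorff measure, and $A(K_2,K_1)=A(K_2)=A(K_1)=:A$.

\smallskip
{\it Step 1: $K_2$ is a finite disjoint union of similar copies of $K_1$ with ratios in $G$.}
By strong separation, cylinders are open and closed, and every open and closed subset of $K_1$ is a finite disjoint union of cylinders. A local similarity from $K_i$ to $K_1$ maps some cylinder of $K_i$ onto such a subset. For $i=1$, this shows after rescaling that a copy of $K_1$ with ratio in $A$ is a finite disjoint union of copies with ratios in $G$. For $i=2$, it shows that $K_2$ is a finite disjoint union of copies of $K_1$ with ratios in $A$. Combining the two facts, we obtain $K_2=\bigsqcup_lf_l(K_1)$, where $f_l$ is a similarity of ratio $\lambda_l\in G$. Put
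\[
V:=\sum_l[\lambda_l]\in\Q[G].
\]

\smallskip
{\it Step 2: $M$ divides $1-V$ in $\Q[G]$.}
For $T=\sum_gT(g)[g]\in\C[G]$, $z\in\C$ and $\theta\in\Hom(G,\C)$, write
\[
T(z,\theta):=\sum_gT(g)\,g^{s+z}e^{i\theta(g)},
\]
so that $M(z,0)=D_1(z)$. As the Hausdorff measures agree, we have $\mu_2=\sum_l\lambda_l^s(f_l)_*\mu_1$. The pieces $f_l(K_1)$ are at positive distance from one another, so $P^{(2)}_\delta=\sum_l\lambda_l^sP^{(1)}_{\delta/\lambda_l}$ for all small $\delta$. Hence $Z_2(z)-V(z,0)Z_1(z)$ is entire. Since $Z_1-Z_2$ is holomorphic on $\HH$, so is
\begin{equation}\label{Eq:quotient}
\frac{(1-V(z,0))\,Q_1(z)}{M(z,0)} .
\end{equation}

By the implicit function theorem, the equation $M(z,\theta)=0$ is solved near $(0,0)$ by a unique holomorphic function $z=z(\theta)$, with $z(0)=0$. Let $\theta\in\Hom(G,\R)$. Extend it to a homomorphism $A\to\R$, which is possible as $\R$ is divisible. For real $t$, twist \eqref{Eq:quotient} by $\chi_t:=e^{it\theta}$. By Lemma \ref{Lem:twist}, the numerator of the twisted quotient vanishes wherever its denominator does. For small $t$, this gives
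\[
\big(1-V(z(t\theta),t\theta)\big)\,Q_1^{\chi_t}(z(t\theta))=0 .
\]
As $t\to0$, the second factor tends to $Q_1(0)\ne0$ by dominated convergence. The holomorphic function $\theta\mapsto1-V(z(\theta),\theta)$ thus vanishes near $0$ on every line of $\Hom(G,\R)$ through the origin. All the homogeneous terms of its Taylor series are then zero, so it vanishes near $0$ in $\Hom(G,\C)$.

In particular, if $\theta$ is small and $M(0,\theta)=0$, then $z(\theta)=0$ and $V(0,\theta)=1$. Now $\theta\mapsto(g\mapsto g^se^{i\theta(g)})$ is a local chart of the torus $\Hom(G,\C^*)$. So the Laurent polynomial $1-V$ vanishes on a non-empty open subset of the hypersurface $\{M=0\}$. It follows that $1-V$ and $M$ have a common non-unit factor in $\C[G]$, hence also in $\Q[G]$. Since $M$ is irreducible, we get $1-V=MT$ for some $T\in\Q[G]$.

\smallskip
{\it Step 3: a common subdivision.}
For $\kappa>0$, define a linear map $R_\kappa$ of $\Q[G]$ recursively by
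\[
R_\kappa[g]:=[g]\quad\text{if }g\le\kappa,\qquad R_\kappa[g]:=\sum_jR_\kappa[gr_j]\quad\text{if }g>\kappa .
\]
Then $R_\kappa[g]$ lists, with multiplicity, the ratios in a partition of a copy of $K_1$ of ratio $g$ into smaller copies. Moreover $R_\kappa(M[g])=0$ for $g>\kappa$. If $\kappa$ is smaller than every $g$ occurring in $T$, we therefore have $R_\kappa(1)=R_\kappa(V)$. So $K_1$ and $K_2$ are partitioned into copies of $K_1$ with the same list of ratios. Copies with equal ratios are isometric, and the proof is complete.
\end{proof}

Self-similarity played no role in Section \ref{Sec:corr}. The two lemmas proved there also give the following extension of the pair correlation criterion \cite[Theorem 1.1]{Troscheit} to the whole distribution of windows.

\begin{theorem}\label{Thm:Frostman}
Let $s\in(0,1)$, and let $\mu_1,\mu_2$ be probability measures on $[0,1]$ satisfying \eqref{Eq:Frostman}. If the laws of $W_*\mu_1$ and $W_*\mu_2$ are not mutually singular, then $P^{(1)}_\delta-P^{(2)}_\delta\to0$ weakly on $\cM$ as $\delta\to0$.
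\end{theorem}

\begin{proof}
Fix $k\ge2$ and a sequence $\delta_n\to0$. By \eqref{Eq:Frostman} and \eqref{Eq:gapbound}, the measures $\prod_j\omega(g_j)\,\Lambda^{(i)}_\delta$ are bounded and tight on $(0,\infty)^{k-1}$. After passing to a subsequence, we may assume that along $\delta_n$ they converge weakly to $\prod_j\omega(g_j)\,\Lambda^{(i)}$ for some $\Lambda^{(i)}\in\cB$, and that $\sum_n\delta_n^\e<\infty$.

Let $\f$ be a test function. By \eqref{Eq:smallball}, the pairing with $\f$ is integration against $\prod_j\omega(g_j)$ times a bounded continuous function of $g$. Together with Lemma \ref{Lem:conc} and the Borel--Cantelli lemma, this shows that $\cC_{\delta_n}(W_*\mu_i)\to\langle\Lambda^{(i)},\f\rangle$ almost surely. As the two laws are not mutually singular, the two limits agree. Lemma \ref{Lem:Wick} gives $\Lambda^{(1)}=\Lambda^{(2)}$.

The sequence $\delta_n$ was arbitrary, so by \eqref{Eq:moments} the integral of every monomial against $P^{(1)}_\delta-P^{(2)}_\delta$ tends to $0$. The theorem follows because monomials span a dense subspace of $C(\cM)$.
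\end{proof}

\end{document}
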